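\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\biggnorm}[1]{\biggl\lVert#1\biggr\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Maximal Regularity and Triangular Matrices]{Maximal Regularity:
Positive Counterexamples and Exact Extrapolation Intervals from Triangular
$2\times 2$ Matrices}
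\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of two theorems of S.~Fackler. By the first,
maximal regularity can fail for positive analytic semigroups on the UMD-Banach
lattices $\ell_p(\ell_q)$, $p\neq q$. By the second, every interval
$I\subset(1,\infty)$ containing $2$ is the exact set of exponents $p$ for which
some consistent family of bounded analytic semigroups on $L_p(\IR)$ has maximal
regularity. Both follow from one construction: a diagonal operator is
conjugated by $\Id+N$, where $N$ is a weighted shift with $N^2=0$ that may be
unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{eq:cauchy}
  \dot w(t)+Aw(t)=f(t),\qquad w(0)=0,
\end{equation}
where $-A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Banach
space $X$. The semigroup, or its generator, has \emph{maximal regularity} if the
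mild solution $w(t)=\int_0^tT(t-s)f(s)\,ds$ belongs to
$W^1_r([0,\tau];X)\cap L_r([0,\tau];D(A))$ whenever $f\in L_r([0,\tau];X)$. It
is classical that this depends neither on $\tau\in(0,\infty)$ nor on
$r\in(1,\infty)$; see \cite{Dor93} and \cite[Section~17.2]{HNVW23}.

On a Hilbert space analyticity of the semigroup is sufficient for maximal
regularity \cite{Sim64}. N.~Kalton and G.~Lancien \cite{KalLan00} proved that
this is so on no other space with an unconditional basis, and S.~Fackler
\cite{Fac14} found explicit counterexamples. In \cite{Fac16} he refined them
into two structural theorems. This note gives simpler proofs of both in their
full generality.

The first (Theorem~\ref{thm:positive} below, \cite[Theorem~3.3]{Fac16})
provides a positive analytic semigroup without maximal regularity on every
Banach lattice whose order comes from a normalized non-symmetric
$1$-unconditional basis. The second (Theorem~\ref{thm:interval} below,
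\cite[Theorem~4.8]{Fac16}) concerns consistent analytic semigroups on the
$L_p$-scale. The exponents with maximal regularity always form an interval
containing $2$, and the theorem says that each such interval occurs.

Our operators are direct sums of the matrices
\[
  2^n\begin{pmatrix}1&0\\-c_n&2\end{pmatrix}
  =\begin{pmatrix}1&0\\c_n&1\end{pmatrix}
   \begin{pmatrix}2^n&0\\0&2^{n+1}\end{pmatrix}
   \begin{pmatrix}1&0\\-c_n&1\end{pmatrix},
  \qquad 0\le c_n\le1,
\]
the $n$-th of which acts on a pair $u_n,v_n$ of basis vectors. They always give
a positive analytic semigroup. Everything else is decided by the map
$N\colon u_n\mapsto c_nv_n$. If $N$ is bounded, the operator is similar to a
diagonal one. If $N$ is unbounded, an explicit solution of \eqref{eq:cauchy}
rules out maximal regularity. On $\ell_2\oplus\ell_p$, H\"older's inequality
tells which case occurs.

Several ingredients are borrowed. Blocks with two neighbouring dyadic
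eigenvalues, tested with lacunary trigonometric polynomials, appear in
\cite[Theorem~3.1]{KalLan00}. For $c_n=1$ our eigenvectors are the perturbed
basis vectors used in \cite{Fac14,Fac16}. From these two papers we also take the
Rademacher test, the ordering of the eigenvalues that gives positivity, the
passage to $L_p$ by Khintchine's inequality, and the idea of fixing an endpoint
by a multiplier condition on powers with logarithmic corrections. Lacunary
diagonal operators and their perturbations were earlier sources of
counterexamples in \cite{BaiCle91,McIYag90}. Later accounts of the
Kalton--Lancien phenomenon, such as \cite{ArnLeM19} and
\cite[Section~6.2]{KLW23}, again work with Schauder multipliers. A purely
diagonal counterexample on $\ell_1(\ell_q)$ was recently given in
\cite{LNVW26}, but that space is not UMD.

The simplification comes from putting the parameters $c_n$ into the
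eigenvectors, whereas \cite{Fac16} puts them into the gaps between the
eigenvalues. There the positive half of the second theorem needs an estimate for
imaginary powers, the theorem that such estimates give $\mathcal R$-sectoriality
on UMD-spaces, the characterization of maximal regularity in \cite{Wei01}, and
an unconditionality result for a specially permuted basis of
$(\oplus_n\ell_2^n)_{\ell_p}$. Here a similarity replaces all of these, and
both ends of the interval are treated by one operator. Besides basic facts on
semigroups and the independence of $r$ and $\tau$ recalled above, we use only
the inequalities of H\"older, Young and Khintchine.

\section{Sectorial Operators and Diagonal Operators}

We fix the terminology and record one standard example. Let
$\Sigma_\theta=\{z\neq0:\abs{\arg z}<\theta\}$, and let
$r_n(t)=\sign\sin(2^n\pi t)$ be the Rademacher functions on $[0,1]$.

\begin{definition}
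A densely defined operator $A$ is \emph{sectorial} if, for some
$\theta\in(0,\pi)$, the operators $\lambda(\lambda-A)^{-1}$,
$\lambda\notin\overline{\Sigma_\theta}$, exist and are uniformly bounded. The
infimum of these $\theta$ is denoted by $\omega(A)$. The operator is
\emph{$\mathcal R$-sectorial} if, for some such $\theta$ and some $C$,
\[
  \biggnorm{\sum_nr_n\lambda_n(\lambda_n-A)^{-1}x_n}_{L_2([0,1];X)}
  \le C\biggnorm{\sum_nr_nx_n}_{L_2([0,1];X)}
\]
for all finite families $\lambda_n\notin\overline{\Sigma_\theta}$ and
$x_n\in X$.
\end{definition}

As usual, an analytic $C_0$-semigroup on $\Sigma_{\pi/2}$ is called
\emph{bounded} if it is bounded on every smaller sector. Its negative generator
$A$ is then sectorial with $\omega(A)=0$ \cite[Theorem~II.4.6]{EngNag00}.

For an invertible sectorial operator $A$ and $g\in H^\infty(\Sigma_\theta)$ with
$\theta>\omega(A)$, the functional calculus \cite{Haa06} defines a closed
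operator $g(A)$, and $Ax=\lambda x$ implies $g(A)x=g(\lambda)x$. One speaks of a
\emph{bounded $H^\infty$-calculus} if $\norm{g(A)}\le C\norm g_\infty$ for some
such $\theta$ and all $g$. This implies that $A$ has \emph{bounded imaginary
powers}, meaning that $A^{is}$ is bounded for every $s\in\IR$. These two
properties and maximal regularity are invariant under similarity. Each of them
holds for a direct sum of two operators exactly when it holds for both summands.

\begin{lemma}\label{lem:diagonal}
Let $q\in(1,\infty)$ and let $\Lambda$ be the multiplication operator on
$\ell_q$ given by real numbers $\lambda_m\ge1$. Then $-\Lambda$ has maximal
regularity, and $\Lambda$ has a bounded $H^\infty$-calculus on every sector.
\end{lemma}

\begin{proof}
The operator $g(\Lambda)$ is multiplication by $(g(\lambda_m))_m$, so its norm
is at most $\norm g_\infty$. For maximal regularity take $r=q$. In coordinates,
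the mild solution satisfies
$\lambda_mw_m(t)=\int_0^t\lambda_me^{-\lambda_m(t-s)}f_m(s)\,ds$. Young's
inequality gives $\norm{\lambda_mw_m}_{L_q}\le\norm{f_m}_{L_q}$. Summing the
$q$-th powers shows that $\Lambda w$, and hence $\dot w=f-\Lambda w$, belongs to
$L_q([0,\tau];\ell_q)$.
\end{proof}

\section{Positive Semigroups from Triangular Matrices}\label{sec:positive}

Let $(e_m)_{m\in\IN}$ be a normalized $1$-unconditional basis of $X$. Thus
\begin{equation}\label{eq:lattice}
  \biggnorm{\sum_ma_me_m}\le\biggnorm{\sum_mb_me_m}
  \qquad\text{if }\abs{a_m}\le\abs{b_m}\text{ for all }m,
\end{equation}
and $X$ is a Banach lattice for the coordinatewise order. Write $X_0$ for the
linear span of the basis.

Choose pairwise distinct basis vectors $u_1,v_1,u_2,v_2,\dots$ and numbers
$c_n\in[0,1]$. Let $\Lambda$ be the diagonal operator with
\[
  \Lambda u_n=2^nu_n,\qquad \Lambda v_n=2^{n+1}v_n
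\]
that fixes all remaining basis vectors. Let $N_n$ be the rank one operator that
sends $u_n$ to $c_nv_n$ and every other basis vector to $0$. By
\eqref{eq:lattice} we have $\norm{N_n}\le1$. The sum $N=\sum_nN_n$ is defined on
$X_0$ and satisfies $N^2=0$. For $\Re z>0$ put
\begin{equation}\label{eq:semigroup}
  T(z)=e^{-z\Lambda}+\sum_{n=1}^\infty\bigl(e^{-2^nz}-e^{-2^{n+1}z}\bigr)N_n.
\end{equation}

\begin{lemma}\label{lem:generation}
The family $(T(z))_{z\in\Sigma_{\pi/2}}$ is a bounded analytic $C_0$-semigroup,
and $T(t)$ is positive for $t>0$. Its negative generator $A$ is invertible and
satisfies
\begin{equation}\label{eq:eigen}
  A(u_n+c_nv_n)=2^n(u_n+c_nv_n),\qquad Av_n=2^{n+1}v_n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lattice} we have $\norm{e^{-z\Lambda}}\le e^{-\Re z}$. Moreover,
\[
  \sum_{n=1}^\infty\abs{e^{-2^nz}-e^{-2^{n+1}z}}
  \le\int_2^\infty\abs{ze^{-sz}}\,ds\le\frac{\abs z}{\Re z}\,e^{-\Re z}.
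\]
So the series in \eqref{eq:semigroup} converges in operator norm, and
$\norm{T(z)}\le(1+\abs z/\Re z)e^{-\Re z}$. Evaluating on basis vectors gives
\begin{equation}\label{eq:similar}
  T(z)=(\Id+N)e^{-z\Lambda}(\Id-N)\qquad\text{on }X_0,
\end{equation}
where $\Id+N$ and $\Id-N$ are mutually inverse maps of $X_0$. Hence, on $X_0$,
the orbits are analytic, tend to their initial values as $z\to0$, and obey the
semigroup law. The norm bound and the density of $X_0$ extend these properties
to $X$, with $z\to0$ in smaller sectors. The bound $\norm{T(t)}\le2e^{-t}$ makes
$A$ invertible, and differentiating \eqref{eq:similar} at $0$ yields
\eqref{eq:eigen}. Finally, every term of \eqref{eq:semigroup} is a positive
operator when $z>0$.
\end{proof}

Both theorems rest on the following dichotomy.

\begin{proposition}\label{prop:dichotomy}
Let $A$ be as in Lemma~\ref{lem:generation}.
\begin{enumerate}[label=\normalfont(\alph*)]
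\item If $N$ is bounded, then $A$ is similar to $\Lambda$.
\item If $N$ is unbounded, then $A$ is not $\mathcal R$-sectorial, $A$ does not
have bounded imaginary powers, and $-A$ does not have maximal regularity.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In this case $\Id+N$ extends to an isomorphism of $X$, and
\eqref{eq:similar} holds on all of $X$.

(b) We show that each of the three properties forces $N$ to be bounded. By
\eqref{eq:lattice} it suffices to bound $Nx=\sum_na_nc_nv_n$ for finite sums
$x=\sum_na_nu_n$. We use \eqref{eq:eigen} together with
$u_n=(u_n+c_nv_n)-c_nv_n$.

\emph{$\mathcal R$-sectoriality.} We have
$2^n(2^n+A)^{-1}u_n=\frac12u_n+\frac16c_nv_n$. Taking $\lambda_n=-2^n$ in the
definition and using \eqref{eq:lattice} at both ends, we get
\[
  \tfrac16\norm{Nx}
  \le\biggnorm{\sum_nr_na_n\bigl(\tfrac12u_n+\tfrac16c_nv_n\bigr)}_{L_2([0,1];X)}
  \le C\biggnorm{\sum_nr_na_nu_n}_{L_2([0,1];X)}=C\norm x.
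\]

\emph{Imaginary powers.} For $s=\pi/\log2$ we have $2^{is}=-1$, and so
$A^{is}u_n=(-1)^n(u_n+2c_nv_n)$. Therefore
$2\norm{Nx}\le\norm{A^{is}x}\le\norm{A^{is}}\norm x$.

\emph{Maximal regularity.} By the closed graph theorem there is a constant $C$
such that
\begin{equation}\label{eq:apriori}
  \int_0^\pi\norm{\dot w(t)}\,dt\le C\max_{0\le t\le\pi}\norm{f(t)}
\end{equation}
whenever $f$ is continuous and $w$ solves \eqref{eq:cauchy}. Let
$\psi(t)=1-\cos t$ and $\varphi=\psi'+2\psi$, and put
\[
  w(t)=\sum_n2^{-n}a_n\bigl(\varphi(2^nt)u_n+c_n\psi(2^nt)v_n\bigr).
\]
Then $w(0)=0$. Since $Au_n=2^n(u_n-c_nv_n)$, the coefficient of $v_n$ in
$f=\dot w+Aw$ is $a_nc_n(\psi'+2\psi-\varphi)(2^nt)=0$. Thus
\[
  f(t)=\sum_na_n(\varphi'+\varphi)(2^nt)u_n.
\]
As $\abs{\varphi'+\varphi}=\abs{2+3\sin-\cos}\le6$, we obtain
$\norm{f(t)}\le6\norm x$. On the other hand, the coefficient of $v_n$ in
$\dot w(t)$ is $a_nc_n\sin(2^nt)$, and $\int_0^\pi\abs{\sin(2^nt)}\,dt=2$. Now
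\eqref{eq:lattice} and \eqref{eq:apriori} give
\[
  2\norm{Nx}=\biggnorm{\int_0^\pi\sum_na_nc_n\abs{\sin(2^nt)}v_n\,dt}
  \le\int_0^\pi\norm{\dot w(t)}\,dt\le6C\norm x.\qedhere
\]
\end{proof}

Recall that a basis is \emph{symmetric} if it is equivalent to each of its
permutations.

\begin{theorem}\label{thm:positive}
Let $(e_m)_{m\in\IN}$ be a normalized $1$-unconditional basis of $X$ that is not
symmetric, and order $X$ coordinatewise. Then some positive bounded analytic
$C_0$-semigroup on $X$ fails maximal regularity and has a negative generator $A$
with $\omega(A)=0$ that is not $\mathcal R$-sectorial.
\end{theorem}

\begin{proof}
For some permutation $\sigma$ the map $P\colon e_m\mapsto e_{\sigma(m)}$ is
unbounded on $X_0$, since otherwise all such maps would extend to isomorphisms.
Colour the non-fixed points of $\sigma$ one at a time with three colours, giving
$m$ a colour not already given to $\sigma(m)$ or $\sigma^{-1}(m)$. Every colour
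class $M$ then satisfies $\sigma(M)\cap M=\emptyset$. Coordinate projections are
contractive and $P$ acts as the identity at the fixed points. So $P$ is
unbounded on the span of $\{e_m:m\in M\}$ for some colour class
$M=\{m_1,m_2,\dots\}$, which is necessarily infinite. With $u_n=e_{m_n}$,
$v_n=e_{\sigma(m_n)}$ and $c_n=1$, the operator $N$ is unbounded. Apply
Lemma~\ref{lem:generation} and Proposition~\ref{prop:dichotomy}(b).
\end{proof}

\begin{example}
Let $p,q\in(1,\infty)$ be distinct and let $e_{j,k}$ be the unit vectors of the
UMD-Banach lattice $\ell_p(\ell_q)$, with $j$ the outer index. If $p>q$, take
$u_n=e_{n+1,1}$, $v_n=e_{1,n+1}$ and $c_n=1$. The vector $u_1+\dots+u_k$ has
norm $k^{1/p}$ and its image under $N$ has norm $k^{1/q}$, so $N$ is unbounded.
If $p<q$, interchange $u_n$ and $v_n$. In both cases \eqref{eq:semigroup} is a
positive analytic semigroup without maximal regularity.
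\end{example}

\section{Prescribing the Extrapolation Interval}

We now apply the construction to $X_p=\ell_2\oplus\ell_p$, normed by the sum of
the two norms. The weights are supplied by the next lemma.

\begin{lemma}\label{lem:weights}
Let $I\subset(1,\infty)$ be an interval containing $2$. There are sequences
$\alpha,\beta$ in $[0,1]$ such that, for $p\in(1,\infty)$,
\begin{enumerate}[label=\normalfont(\alph*)]
\item multiplication by $\alpha$ is bounded from $\ell_p$ to $\ell_2$ if and
only if $p\in I\cup(1,2]$;
\item multiplication by $\beta$ is bounded from $\ell_2$ to $\ell_p$ if and only
if $p\in I\cup[2,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By H\"older's inequality and its converse, a sequence is a bounded multiplier
from $\ell_a$ to $\ell_b$ exactly when it lies in $\ell_s$, where
$1/s=\max\{1/b-1/a,0\}$. Given an interval $K\subset[0,\frac12)$ containing $0$,
let $\theta=\sup K$ and
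\[
  \gamma_k=\begin{cases}
    k^{-\theta}&\text{if }\theta\notin K,\\
    k^{-\theta}/\log(k+2)&\text{if }\theta\in K.
  \end{cases}
\]
For $s\in(2,\infty]$, the sequence $\gamma$ lies in $\ell_s$ if and only if
$1/s\in K$. Take for $\alpha$ the sequence belonging to
$K=\{\frac12-\frac1p:p\in I,\ p\ge2\}$ and for $\beta$ the one belonging to
$K=\{\frac1p-\frac12:p\in I,\ p\le2\}$.
\end{proof}

\begin{theorem}\label{thm:interval}
For every interval $I\subset(1,\infty)$ containing $2$ there are consistent
bounded analytic $C_0$-semigroups $(T_p(z))_{z\in\Sigma_{\pi/2}}$ on $L_p(\IR)$,
$p\in(1,\infty)$, with generators $-A_p$, for which the following are
equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $p\in I$;
\item $-A_p$ has maximal regularity;
\item $A_p$ has bounded imaginary powers;
\item $A_p$ has a bounded $H^\infty$-calculus.
\end{enumerate}
For $p\in I$ the calculus is bounded on every sector.
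\end{theorem}

\begin{proof}
Let $(g_n)$ and $(h_n)$ be the unit vectors of the summands $\ell_2$ and
$\ell_p$ of $X_p$. Together they form a normalized $1$-unconditional basis. With
$\alpha,\beta$ from Lemma~\ref{lem:weights}, set
\[
  (u_n,v_n,c_n)=\begin{cases}
    (h_n,g_n,\alpha_k)&\text{if }n=2k,\\
    (g_n,h_n,\beta_k)&\text{if }n=2k-1,
  \end{cases}
\]
and let $\Lambda$, $N$, $T(z)$ and $A$ be as in Section~\ref{sec:positive}. On
the even coordinates $N$ is multiplication by $\alpha$ from $\ell_p$ to
$\ell_2$. On the odd ones it is multiplication by $\beta$ from $\ell_2$ to
$\ell_p$. Hence $N$ is bounded if and only if $p\in I$.

If $p\in I$, Proposition~\ref{prop:dichotomy}(a) shows that $A$ is similar to
$\Lambda$, which is the direct sum of multiplication operators on $\ell_2$ and
$\ell_p$. By Lemma~\ref{lem:diagonal}, $A$ has the properties in (ii)--(iv),
with a bounded calculus on every sector. If $p\notin I$, it has none of them by
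Proposition~\ref{prop:dichotomy}(b).

It remains to move the example to $L_p(\IR)$. Extend the Rademacher functions by
zero outside $[0,1]$ and define
\[
  Eg_n=r_n,\qquad Eh_n=\mathbf 1_{(n,n+1)}\qquad(n\ge1).
\]
Khintchine's inequality $\norm{\sum_na_nr_n}_{L_p}\le C_p\norm{(a_n)}_{\ell_2}$
shows that $E\colon X_p\to L_p(\IR)$ is bounded for every $p\in(1,\infty)$. The
adjoint of $E\colon X_{p'}\to L_{p'}(\IR)$, where $p'$ is the conjugate
exponent, is the bounded operator
\[
  Q\colon L_p(\IR)\to X_p,\qquad
  Qf=\biggl(\Bigl(\int_0^1fr_n\Bigr)_n,\ \Bigl(\int_n^{n+1}f\Bigr)_n\biggr).
\]
By orthonormality $QE=\Id$. So $E$ is an isomorphism onto its range and
$L_p(\IR)=EX_p\oplus\ker Q$. Put
\[
  T_p(z)=ET(z)Q+e^{-z}(\Id-EQ).
\]
This semigroup is similar to $T(z)\oplus e^{-z}\Id$. It is therefore a bounded
analytic $C_0$-semigroup on $\Sigma_{\pi/2}$, and $A_p$ is similar to
$A\oplus\Id$. The identity has the properties in (ii)--(iv), so $A_p$ has each
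of them exactly when $A$ does, and on the same sectors. Finally, $Q$, $T(z)$ and
$E$ are given by formulas that do not involve $p$. Hence $T_p(z)f=T_q(z)f$ for
all $f\in L_p(\IR)\cap L_q(\IR)$.
\end{proof}

\begin{remark}
The semigroups on $\ell_2\oplus\ell_p$ in this proof are positive. On that scale
of UMD-Banach lattices, every interval containing $2$ is thus realized by
positive semigroups. The maps $E$ and $Q$ do not preserve positivity, and the
construction says nothing about positive semigroups on $L_p$ itself.
\end{remark}

\begin{thebibliography}{HNVW23}

\bibitem[AL19]{ArnLeM19}
L.~Arnold and C.~Le~Merdy, \emph{New counterexamples on Ritt operators,
sectorial operators and $R$-boundedness}, Bull. Aust. Math. Soc. \textbf{100}
(2019); arXiv:1812.11299.

\bibitem[BC91]{BaiCle91}
J.-B.~Baillon and Ph.~Cl\'ement, \emph{Examples of unbounded imaginary powers of
operators}, J. Funct. Anal. \textbf{100} (1991), 419--434.

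\bibitem[Dor93]{Dor93}
G.~Dore, \emph{$L^p$ regularity for abstract differential equations}, Functional
Analysis and Related Topics, Lecture Notes in Math., vol.~1540, Springer, 1993.

\bibitem[EN00]{EngNag00}
K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution
Equations}, Springer, 2000.

\bibitem[Fac14]{Fac14}
S.~Fackler, \emph{The Kalton--Lancien theorem revisited: maximal regularity does
not extrapolate}, J. Funct. Anal. \textbf{266} (2014), 121--138.

\bibitem[Fac16]{Fac16}
S.~Fackler, \emph{Maximal regularity: positive counterexamples on UMD-Banach
lattices and exact intervals for the negative solution of the extrapolation
problem}, Proc. Amer. Math. Soc. \textbf{144} (2016). Theorem numbers refer to
arXiv:1411.4240.

\bibitem[Haa06]{Haa06}
M.~Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser,
2006.

\bibitem[HNVW23]{HNVW23}
T.~Hyt\"onen, J.~van~Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach
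Spaces, Volume III: Harmonic Analysis and Spectral Theory}, Springer, 2023.

\bibitem[KL00]{KalLan00}
N.~J.~Kalton and G.~Lancien, \emph{A solution to the problem of $L^p$-maximal
regularity}, Math. Z. \textbf{235} (2000), 559--568.

\bibitem[KLW23]{KLW23}
N.~J.~Kalton, E.~Lorist and L.~Weis, \emph{Euclidean structures and operator
theory in Banach spaces}, Mem. Amer. Math. Soc. \textbf{288} (2023);
arXiv:1912.09347.

\bibitem[LNVW26]{LNVW26}
E.~Lorist, J.~van~Neerven, M.~Veraar and L.~Weis, \emph{Necessary conditions for
deterministic and stochastic maximal regularity}, preprint, 2026,
arXiv:2608.20266.

\bibitem[MY90]{McIYag90}
A.~McIntosh and A.~Yagi, \emph{Operators of type $\omega$ without a bounded
$H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ.
\textbf{24} (1990), 159--172.

\bibitem[Sim64]{Sim64}
L.~de~Simon, \emph{Un'applicazione della teoria degli integrali singolari allo
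studio delle equazioni differenziali lineari astratte del primo ordine}, Rend.
Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.

\bibitem[Wei01]{Wei01}
L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal
$L_p$-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\end{thebibliography}

\end{document}
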